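\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{keywords}{Keywords}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\hK}{\widehat K}
\newcommand{\hH}{\widehat H}

\begin{document}
\title{An optimal Riemann-Roch formula for the total Chern class
in smooth $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An integral Riemann-Roch formula is proved for the total Chern class morphism
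from smooth $K$-theory to Cheeger-Simons differential characters. It holds for
every family of closed almost complex manifolds. This gives a geometric
integral index theorem of the kind proposed in \cite{Bunke}.

The smallest multiplier for which such a formula exists is determined in every
degree and every fibre dimension. It is the denominator of the Riemann-Roch
polynomial for fibres of one more complex dimension. Already in singular
cohomology, this improves on the Todd denominators of \cite{Pappas} by an
unbounded factor, and it extends the sharp result of \cite{FM} and \cite{EK}
from finite coverings to all dimensions.
\begin{keywords} smooth $K$-theory, differential characters, integral
Riemann-Roch theorem, Madsen-Tillmann spectra.
\end{keywords}
\noindent\textbf{AMS-classification:} Primary: 19L50, 19L10, 57R20,
secondary: 53C08, 55P47, 55R40, 58J28.
\end{abstract}

\section{Introduction:}
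Berthomieu (\cite{Berthomieu} \S4.3) constructed a total Chern class morphism
from smooth (or differential) $K$-theory to the integral differential
characters of \cite{CS}. He showed that it is determined by its compatibility
with curvatures, with topological classes and with the action of odd forms.
Bunke \cite{Bunke} then gave a model-independent construction, which includes
odd classes. More recently, Liu and Ma \cite{LiuMa} proved that the smooth
$K^0$-ring is a $\lambda$-ring.

These results leave open the behaviour of the class under direct images. The
Riemann-Roch theorems of Bismut \cite{Bismut}, Bunke and Schick \cite{BS},
Freed and Lott \cite{FL} and Ho \cite{Ho} concern the Chern character, and hold
for differential characters modulo $\Q$. They lose the torsion which the total
Chern class was designed to keep. At the end of \cite{Bunke} \S1, Bunke proposes
to look for geometric refinements of integral index theorems.

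Without differential refinement, several integral theorems are known. They
compute a multiple of the Newton class $s_n=n!\,\ch_n$ of the direct image along
a map of relative complex dimension $d$. Put $k=n+d$. Pappas \cite{Pappas}
proved, for projective morphisms in characteristic zero and in Chow groups, that
the Riemann-Roch formula for $\ch_n$ becomes an integral identity after
multiplication by the Todd denominator
$\tau_k=\prod_pp^{\lfloor k/(p-1)\rfloor}$. For finite coverings, Fulton and
MacPherson \cite{FM} had obtained a smaller multiplier, which is optimal by the
work of Evens and Kahn \cite{EK}. Madsen \cite{Madsen} treated the Hodge bundle
of surface bundles, and showed that clearing the denominators of the rational
formula can produce a false integral identity. To our knowledge, the optimal
multiplier was not known in general for any $d\geq1$.

This paper adds the compatibility with direct images to Berthomieu's theorem,
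with the best possible constants. Let $\sigma_p(k)$ be the sum of the digits of
$k$ in base $p$, and put
\[N=k!\prod_pp^{\min(d+1,\,\lfloor\sigma_p(k)/(p-1)\rfloor)}\]
Let $\pi\colon X\to B$ be a family of closed almost complex manifolds of complex
dimension $d$, with vertical tangent bundle $T$. Theorem \ref{main} states that
for any smooth $K$-theory class $x$ on $X$
\[\frac N{n!}\,\widehat s_n(\pi_!x)=\int_{X/B}\sum_{j=0}^k
\Big(\frac N{j!}\Td_{k-j}\Big)\big(\widehat c(T)\big)*\widehat s_j(x)\]
as integral differential characters. It also states that any formula of this
kind, even in singular cohomology, has a multiplier divisible by $N$. The integer
$N$ divides $\tau_k$, and $\tau_k/N$ is unbounded for each fixed $d$. A formula
for a power of the total Chern class itself follows (corollary \ref{total}).

The main new step is proposition \ref{descent}. The Thom spectrum which
classifies families has a filtration with $d+1$ layers, and we show that each
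layer costs only one factor $p$. For a single layer this is the transfer argument
of Fulton and MacPherson. The resulting bound is combined with the integral Chern
characters of Adams \cite{Adams} in theorem \ref{universal}, where a mapping cone
construction proves optimality. The passage to differential characters is prepared
in \S\ref{direct}. It uses universal spaces without odd rational cohomology, as in
\cite{CS} and \cite{Bunke}. Optimality is transferred to actual fibre bundles by a
theorem of Galatius and Randal-Williams \cite{GRW}, much as Madsen used the
Madsen-Weiss theorem.

Two limitations should be noted. The fibres are almost complex, and general
$\mathrm{spin}^c$ fibres are not treated. Also, optimality refers to formulae valid
for all coefficient bundles. A particular bundle, such as the trivial one considered
in \cite{Madsen}, may allow a smaller multiplier.

\section{Universal denominators:}\label{topology}
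\subsection{The Riemann-Roch polynomial:}
Let $v_p$ be the $p$-adic valuation. Recall that $v_p(k!)=(k-\sigma_p(k))/(p-1)$.
\begin{definition}
For $k\geq1$ and $d\geq0$, put
\[D(k,d)=k!\prod_pp^{\min(d,\,\lfloor\sigma_p(k)/(p-1)\rfloor)}\qquad
\Theta_{k,d}=\sum_{j=0}^k\frac{s_j}{j!}\,\Td_{k-j}(c_1,\ldots,c_d)\]
Here $\Theta_{k,d}\in\Q[c_1,\ldots,c_d,s_0,\ldots,s_k]$ is the part of weight $k$
of $\Td\cdot\ch$, the Todd class being that of a bundle of rank $d$.
\end{definition}
Thus $D(k,d)$ divides $D(k,d+1)$, and
\begin{equation}\label{valuation}
v_p\big(D(k,d)\big)=\min\big(v_p(k!)+d,\ v_p(\tau_k)\big)
\end{equation}
Denote by $\gamma_d$ the tautological bundle on $BU(d)$.
\begin{lemma}\label{denominator}
For an integer $N$, the following are equivalent: $D(k,d)$ divides $N$; the
polynomial $N\Theta_{k,d}$ has integer coefficients; the part of degree $2k$ of
$N\,\Td(\gamma_d)\,\ch(\gamma_1)$ is an integral class on $BU(d)\times BU(1)$.
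\end{lemma}
\begin{proof}
The last two conditions correspond under the substitution $s_j=y^j$. They can be
tested on Chern roots. Write $x/(1-e^{-x})=\sum b_mx^m/m!$. The coefficients to be
examined are
\[\lambda=\frac1{j!}\prod_{i=1}^d\frac{b_{k_i}}{k_i!}\qquad\text{where }
j+k_1+\cdots+k_d=k\]
By the von Staudt-Clausen theorem $v_p(b_m)\geq-1$. Equality implies that $m$ is a
positive multiple of $p-1$, and equality holds whenever $\sigma_p(m)=p-1$.

Since $k!\lambda$ is a multinomial coefficient times $\prod b_{k_i}$, we get
$v_p(\lambda)\geq-v_p(k!)-d$. A positive multiple $m$ of $p-1$ has
$\sigma_p(m)\geq p-1$. Hence $v_p(b_m/m!)\geq-m/(p-1)$ for all $m$, and
$v_p(\lambda)\geq-v_p(\tau_k)$. By \eqref{valuation}, $D(k,d)\lambda$ is an integer.

Now let $e=\min(d,\lfloor\sigma_p(k)/(p-1)\rfloor)$. Distribute the digits of $k$ so
that $k=j+k_1+\cdots+k_e$ without carries in base $p$, with $\sigma_p(k_i)=p-1$ for
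$i\leq e$. Put $k_i=0$ for $i>e$. The multinomial coefficient is then prime to $p$,
so that $v_p(\lambda)=-v_p(k!)-e=-v_p(D(k,d))$.
\end{proof}

\subsection{Additive classes and finite coverings:}
In this subsection the coefficient ring is $\Z$ or $\Z_{(p)}$. Let $Y$ be a spectrum,
and let $\Omega_0^\infty Y$ be the base point component of $\Omega^\infty Y$.
\begin{definition}
A class $\phi\in H^m(\Omega^\infty Y)$, with $m>0$, is additive if the natural
operation $Y^0(W)\to H^m(W)$ which it defines on spaces $W$ is additive. It is stable
if it is the class $\Omega^\infty z$ induced by some $z\in H^m(Y)$.
\end{definition}
Stable classes are additive. An additive class is invariant under translations, so it
is determined by its restriction to $\Omega_0^\infty Y$. Regarding a class $\phi$ as a
pointed map to an Eilenberg-MacLane space, one can loop it. The class
$\Omega\phi\in H^{m-1}(\Omega^\infty\Sigma^{-1}Y)$ is always additive, and it is stable
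if $\phi$ is.

We use twice the following way of detecting classes.
\begin{lemma}\label{detect}
Let $S$ be a connected space of finite type, and let
$\mathrm{hocolim}_iS_i\to S$ be a homology isomorphism from a mapping telescope. Any
nonzero class in $H^m(S)$ is nonzero on some finite complex mapping to some $S_i$.
\end{lemma}
\begin{proof}
The module $H^m(S)$ is finitely generated, so the class has a nonzero reduction modulo
some integer $t$ (a power of $p$ in the local case). This reduction pairs nontrivially
with an element of $H_m(S,\Z/t)$. Such an element is carried by a finite complex mapping
to some $S_i$.
\end{proof}

For a finite covering $q$, denote by $q_!$ the transfer in $Y$-cohomology and by $q_*$
the transfer in ordinary cohomology. The next lemma is the argument of Fulton and
MacPherson \cite{FM}, applied to an arbitrary additive class (compare also
\cite{Madsen} theorem A).
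\begin{lemma}\label{covering}
Let $\phi$ be an additive class with coefficients in $\Z_{(p)}$. For any finite covering
$q\colon W'\to W$ and any $y\in Y^0(W')$, one has $p\,\phi(q_!y)=p\,q_*\phi(y)$.
\end{lemma}
\begin{proof}
Put $\delta_q(y)=\phi(q_!y)-q_*\phi(y)$. This commutes with base change and is additive
under disjoint unions of coverings. For a composition,
\begin{equation}\label{tower}
\delta_{qq'}(y)=\delta_q(q'_!y)+q_*\delta_{q'}(y)
\end{equation}
If $q$ is a principal $\Z/p$-bundle, then $q^*q_!$ and $q^*q_*$ are both given by the sum
over the deck transformations. Additivity of $\phi$ gives $q^*\delta_q=0$, hence
$p\,\delta_q=q_*q^*\delta_q=0$.

Let now $q$ have degree $r$, let $\widetilde W\to W$ be the associated principal
$\mathfrak S_r$-bundle, and let $P\subset\mathfrak S_r$ be a Sylow $p$-subgroup. The
covering $\widetilde W/P\to W$ has degree prime to $p$, so it is injective in
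$\Z_{(p)}$-cohomology. Over $\widetilde W/P$, the covering $q$ becomes a disjoint union of
coverings $\widetilde W/P'\to\widetilde W/P$ with $P'\subset P$. Each of them is a tower of
principal $\Z/p$-bundles, and \eqref{tower} concludes.
\end{proof}

Write $Q(A_+)=\Omega^\infty\Sigma^\infty A_+$.
\begin{lemma}\label{onelayer}
Let $A$ be a connected complex of finite type, and let $\phi$ be an additive class on
$Q(A_+)$ with coefficients in $\Z_{(p)}$. If $\phi$ vanishes on $A\subset Q(A_+)$, then
$p\,\phi=0$.
\end{lemma}
\begin{proof}
Put $C_r=E\mathfrak S_r\times_{\mathfrak S_r}A^r$. Its associated $r$-fold covering $q$ has
a tautological map $e$ to $A\subset Q(A_+)$. The standard map $C_r\to Q(A_+)$ represents
$q_!e$ (see \cite{KP}). By lemma \ref{covering}, the pull-back of $p\,\phi$ to $C_r$ is
$p\,q_*\phi(e)=0$. By the Barratt-Priddy-Quillen-Segal theorem \cite{Segal}, the translates
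of these maps to the base point component induce a homology isomorphism from the telescope
of the $C_r$ to that component. Lemma \ref{detect} concludes.
\end{proof}

\subsection{Descent along a filtration:}
\begin{definition}
A spectrum $Y$ has depth $d$ if there is a sequence of maps
$*=F_{-1}\to F_0\to\cdots\to F_d=Y$ with cofibres
\[F_i/F_{i-1}\simeq\Sigma^{2i-2d}\,\Sigma^\infty A_{i+}\]
where each $A_i$ is a connected complex of finite type with only even-dimensional cells.
\end{definition}
The cohomology of such a spectrum is free and concentrated in even degrees. If $d\geq1$,
then $Y/F_0$ has depth $d-1$.
\begin{proposition}\label{descent}
Let $Y$ have depth $d$, let $k>d$, and let
$\phi\in H^{2k}(\Omega^\infty\Sigma^{2d}Y,\Z_{(p)})$ be additive. Then
$p^{d+1}\,\Omega^{2d}\phi$ is a stable class on $\Omega^\infty Y$.
\end{proposition}
\begin{proof}
We use induction on $d$. Let $j\colon Y\to Y'=Y/F_0$ be the quotient map. There is a fibre
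sequence
\[Q(A_{0+})\overset i\longrightarrow\Omega^\infty\Sigma^{2d}Y
\overset j\longrightarrow\Omega^\infty\Sigma^{2d}Y'\]
Since $Y'$ has no odd cohomology, the restriction of $\phi$ to $A_0$ extends to a class
$z\in H^{2k}(\Sigma^{2d}Y,\Z_{(p)})$. The class $\phi-\Omega^\infty z$ is additive and
vanishes on $A_0$. By lemma \ref{onelayer},
\[\phi'=p\,(\phi-\Omega^\infty z)\qquad\text{satisfies}\qquad i^*\phi'=0\]
This proves the proposition for $d=0$.

Let $d\geq1$. We use the classical fact that a class which vanishes on the fibre comes from
the base after one looping. Explicitly, choose a pointed nullhomotopy of $\phi'\circ i$. It
induces a map from the homotopy fibre of $i$ to the homotopy fibre of
$*\to K(\Z_{(p)},2k)$, that is, a pointed map
\[\psi\colon\Omega^\infty\Sigma^{2d-1}Y'\longrightarrow K(\Z_{(p)},2k-1)\]
On the loop space of the target of $i$, this map restricts to $\Omega\phi'$. So, with a
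suitable choice of sign, $j^*\psi=\Omega\phi'$.

The class $\psi$ need not be additive, but $\Omega\psi$ is. It has degree $2(k-1)$ and lives
on $\Omega^\infty\Sigma^{2(d-1)}Y'$, where $Y'$ has depth $d-1$. By induction,
$p^d\,\Omega^{2d-1}\psi$ is stable on $\Omega^\infty Y'$. Its pull-back by $j$ is
\[p^d\,\Omega^{2d}\phi'=p^{d+1}\,\Omega^{2d}\phi-p^{d+1}\,\Omega^{2d}\Omega^\infty z\]
which is therefore stable. The last term is stable too, and the result follows.
\end{proof}

\subsection{The universal formula:}
Let $Y_{d,r}$ be the Thom spectrum of $-\gamma_d$ over $BU(d)\times BU(r)$. The sphere bundle
of $\gamma_d$ is $BU(d-1)$, and $\gamma_d=\gamma_{d-1}\oplus\C$ there. This gives the usual
cofibre sequence of Madsen-Tillmann spectra (compare \cite{GMTW})
\begin{equation}\label{cofibre}
\Sigma^{-2}Y_{d-1,r}\longrightarrow Y_{d,r}\longrightarrow
\Sigma^\infty\big(BU(d)\times BU(r)\big)_+
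\end{equation}
Thus $Y_{d,r}$ has depth $d$, with $F_i=\Sigma^{2i-2d}Y_{i,r}$. The rational cohomology of
$\Omega_0^\infty Y_{d,r}$ is the polynomial algebra on the part of positive degree of
$H^\bullet(Y_{d,r},\Q)$. In particular it vanishes in odd degrees, and
$z\mapsto\Omega^\infty z$ is rationally injective in positive degrees.

Let $u\in K^0(Y_{d,r})$ be the product of $[\gamma_r]$ with the $K$-theory Thom class. For
$k=n+d$, the cohomological Thom isomorphism identifies
\begin{equation}\label{chu}
\ch_n(u)\qquad\text{with}\qquad\Theta_{k,d}\big(c(\gamma_d),s(\gamma_r)\big)
\end{equation}
The class $u$ gives a map $\Omega^\infty Y_{d,r}\to\Z\times BU$. The pull-back of the integral
Newton class is an additive class $s_n(u)\in H^{2n}(\Omega^\infty Y_{d,r},\Z)$.

\begin{theorem}\label{universal}
Let $n,m\geq1$, $d\geq0$ and $k=n+d$.

{\rm(i)} If $D(k,d+1)$ divides $m\,n!$, then $m\,s_n(u)=\Omega^\infty z$, where $z$ is the
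unique class in $H^{2n}(Y_{d,r},\Z)$ with rational image $m\,n!\,\ch_n(u)$.

{\rm(ii)} If $m\,s_n(u)$ is stable on $\Omega^\infty Y_{d,1}$, then $D(k,d+1)$ divides $m\,n!$.
\end{theorem}
\begin{proof}
(i) Write $Y=Y_{d,r}$. Let $\omega$ be the order of $s_n(u)$ in the cokernel of
\[H^{2n}(Y,\Z)\longrightarrow H^{2n}(\Omega_0^\infty Y,\Z)\]
We bound $\omega$ in two ways.

Adams \cite{Adams} proved that for the connective $K$-theory spectrum $ku$, the class
$\tau_k\ch_k$ is the rational image of a class in $H^{2k}(ku,\Z)$. This class induces a stable
class of degree $2n$ on $\Omega^\infty\Sigma^{-2d}ku=\Z\times BU$. The cohomology of this space
is torsion free, so the induced class is $\frac{\tau_k}{n!}s_n$. The cells of $Y$ have dimension
at least $-2d$, so $u$ lifts to $\Sigma^{-2d}ku$. Hence $\omega$ divides $\tau_k/n!$.

By Bott periodicity, $u$ also defines a map $\Omega^\infty\Sigma^{2d}Y\to\Z\times BU$. Let $\phi$
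be the pull-back of $s_k$. One has $\Omega^{2d}s_k=\frac{k!}{n!}s_n$ on $\Z\times BU$, because this
holds rationally. By proposition \ref{descent}, $p^{d+1}\frac{k!}{n!}s_n(u)$ is stable with
coefficients in $\Z_{(p)}$. As $Y$ and $\Omega_0^\infty Y$ have finite type, this means that
$v_p(\omega)\leq d+1+v_p(k!/n!)$.

By \eqref{valuation}, $\omega$ divides $D(k,d+1)/n!$, hence $m$. So $m\,s_n(u)=\Omega^\infty z$ for
some $z$. Rational injectivity of $\Omega^\infty$ gives $z=m\,n!\,\ch_n(u)$ rationally, and this
determines $z$ since $H^\bullet(Y,\Z)$ is torsion free.

(ii) Write $Y=Y_{d,1}$, $Y^+=\Sigma^2Y_{d+1,1}$ and $C=BU(d+1)\times BU(1)$. From \eqref{cofibre} we
get a cofibre sequence
\[\Sigma^\infty\Sigma C_+\overset\partial\longrightarrow Y\longrightarrow Y^+
\overset\rho\longrightarrow\Sigma^\infty\Sigma^2C_+\]
The class $u$ of $Y_{d+1,1}$ gives by periodicity a class $u^+\in K^0(Y^+)$, which restricts to $u$
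on $Y$. Suppose that $m\,s_n(u)=\Omega^\infty z$. As above, $z=m\,n!\,\ch_n(u)$ rationally. Since $C$
has no odd cohomology, $z$ extends to some $z^+\in H^{2n}(Y^+,\Z)$. Then
\[m\,n!\,\ch_n(u^+)-z^+=\rho^*w\qquad\text{for some }w\in H^{2n}(\Sigma^2C_+,\Q)\]
We claim that $w$ is integral.

Let $S=\Omega_0^\infty Y$, and let $S^+$ be the mapping cone of the adjoint $\Sigma C_+\to S$ of
$\partial$. Denote by $\rho_0\colon S^+\to\Sigma^2C_+$ the quotient map. The evaluation map
$\Sigma^\infty S\to Y$ extends to a map $g\colon\Sigma^\infty S^+\to Y^+$ with
$\rho\circ g\simeq\Sigma^\infty\rho_0$. Because $S^+$ is a space, $g^*u^+$ has an integral Newton
class. The integral class $m\,s_n(g^*u^+)-g^*z^+$ vanishes on $S$ by hypothesis. It is therefore
$\rho_0^*w_0$ for some integral class $w_0$. Rationally it is also $\rho_0^*w$. Finally $\rho_0^*$ is
injective on $H^{2n}(\Sigma^2C_+,\Q)$, since $H^{2n-1}(S,\Q)=0$. Thus $w=w_0$ rationally.

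So $m\,n!\,\ch_n(u^+)$ is integral. Under the Thom isomorphism $H^{2n}(Y^+)\cong H^{2k}(C)$, it is the
part of degree $2k$ of $m\,n!\,\Td(\gamma_{d+1})\,\ch(\gamma_1)$. Lemma \ref{denominator} concludes.
\end{proof}

\section{Direct images in smooth $K$-theory:}\label{direct}
\subsection{The total Chern class and its Newton classes:}
From now on manifolds are compact, and may have a boundary. Let $\Lambda(M)$ be the space of
complex odd forms on $M$ modulo exact forms. Let $\hK(M)$ be the group $\hK^0_{\ch}(M)$ of
\cite{Berthomieu} \S3.7. It is the direct sum of the real theory of \cite{BS} and of the
imaginary part of $\Lambda(M)$. Let $\hH^m(M)$ be the group of differential characters on
$(m-1)$-cycles with values in $\C/\Z$. This degree is one more than in \cite{CS} and
\cite{Berthomieu}. The product of characters is denoted by $*$.

In both theories $R$ is the curvature, $I$ is the underlying topological class, and $a$ is the
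action of forms, with the sign for which $R\circ a$ is the exterior differential. We use the
following standard facts.
\begin{itemize}
\item The kernel of $I$ is the image of $a$. The kernel of $a\colon\Lambda(M)\to\hK(M)$ is
$\ch\,K^1(M)$.
\item The group $\hK(M)$ is generated by the $a(\alpha)$ and by the classes $[E,\nabla]$ of
hermitian bundles with unitary connection.
\item For characters, $a(\alpha)*h=a(\alpha\wedge R(h))$.
\item A class $h$ on $[0,1]\times M$ satisfies the homotopy formula
$h|_1-h|_0=a\big(\int_{[0,1]}R(h)\big)$.
\end{itemize}

Berthomieu's total Chern class (\cite{Berthomieu} \S4.3), composed with his isomorphism between the
additive and multiplicative theories (\cite{Berthomieu} \S3.7), is a natural group morphism
\[\widehat c=1+\widehat c_1+\widehat c_2+\cdots\colon\hK(M)\longrightarrow
1+\bigoplus_{i\geq1}\hH^{2i}(M)\]
It lifts the topological total Chern class, and $R(\widehat c(x))$ is obtained from $R(x)$ by the
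universal polynomials which express Chern classes in terms of the Chern character. On $[E,\nabla]$
it is the Cheeger-Simons class.

Let $\widehat s_0$ be the rank, and let $\widehat s_n$ be the $n$-th Newton polynomial in the
$\widehat c_i$. It has integer coefficients, and it is additive because $\widehat c$ is a morphism.
Denoting by $\alpha_{[m]}$ the part of degree $m$ of a form, one has
\begin{equation}\label{newton}
I\,\widehat s_n(x)=s_n(Ix)\qquad R\,\widehat s_n(x)=n!\,R(x)_{[2n]}\qquad
\widehat s_n\big(a(\alpha)\big)=n!\,a(\alpha_{[2n-1]})
\end{equation}
The third equality follows from the second and from the homotopy formula for
$\widehat s_n(a(t\alpha))$.

\subsection{Families:}
\begin{definition}
A family of dimension $d$ is a smooth fibre bundle $\pi\colon X\to B$ with closed fibres, whose
vertical tangent bundle $T$ is a hermitian complex vector bundle of rank $d$, endowed with a unitary
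connection $\nabla^T$.

A cycle is a closed odd-dimensional manifold $Z$ with a complex structure and a unitary connection on
its stable tangent bundle.
\end{definition}
Finite coverings, oriented surface bundles, proper holomorphic submersions and symplectic fibrations
all give families.

A family carries a smooth $K$-orientation with curvature $\Td(\nabla^T)$. Let
$\pi_!\colon\hK(X)\to\hK(B)$ be the corresponding analytic direct image of Bunke and Schick, extended
to imaginary forms by the last formula in (P1) below. For a cycle $Z$, the direct image to a point is a
morphism $\langle Z,\cdot\rangle\colon\hK(Z)\to\C/\Z$, given by a reduced eta invariant. Only the
following properties will be used.
\begin{itemize}
\item[(P1)] $\pi_!$ is additive, commutes with base change, and lifts the topological direct image.
Moreover
\[R(\pi_!x)=\int_{X/B}\Td(\nabla^T)\wedge R(x)\qquad
\pi_!a(\alpha)=a\Big(\int_{X/B}\Td(\nabla^T)\wedge\alpha\Big)\]
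\item[(P2)] $\langle Z,a(\alpha)\rangle=\int_Z\Td(Z)\wedge\alpha$ modulo $\Z$. If $Z=\partial W$, if the
stable complex structure and the connection extend to $W$, and if $y\in\hK(W)$, then
$\langle Z,y|_Z\rangle=\int_W\Td(W)\wedge R(y)$ modulo $\Z$.
\item[(P3)] If $B$ is a cycle, and $X$ is made into a cycle by the direct sum structure and connection
on $\pi^*TB\oplus T$, then $\langle B,\pi_!x\rangle=\langle X,x\rangle$.
\end{itemize}
They are proved in \cite{BS} \S\S3 and 5: (P2) is the bordism formula, and (P3) is functoriality under
composition. The formulation with direct sum connections is that of Simons and Sullivan \cite{SS}.

\begin{lemma}\label{separate}
Let $y\in\hK(B)$ satisfy $I(y)=0$ and $R(y)=0$. If $\langle Z,b^*y\rangle=0$ for every cycle $Z$ and
every smooth map $b\colon Z\to B$, then $y=0$.
\end{lemma}
\begin{proof}
One has $y=a(\alpha)$ with $\alpha$ closed. The Chern character identifies $H^{\rm odd}(B,\C)$ with
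$\mathrm{Hom}(K_1(B),\C)$. The value of $[\alpha]$ on the $K$-homology class of $(Z,b)$ is
$\int_Z\Td(Z)\wedge b^*\alpha$, which is an integer by (P2). These classes generate $K_1(B)$, by the
Conner-Floyd theorem \cite{CF}. The map $K^1(B)\to\mathrm{Hom}(K_1(B),\Z)$ is onto, by the universal
coefficient theorem. Hence $[\alpha]\in\ch\,K^1(B)$, and $y=0$.
\end{proof}

\subsection{Pontryagin-Thom description:}\label{PT}
Fix $d$, $r$, $k=n+d$ with $n\geq1$, a multiple $N$ of $D(k,d)$, and a large integer $\ell$. Put
$G=\mathrm{Gr}_d(\C^\ell)\times\mathrm{Gr}_r(\C^\ell)$, and endow $\gamma_d$ and $\gamma_r$ with their
canonical connections. Consider the Chern-Weil form and the character
\[\beta=\Td(\gamma_d)\wedge\ch(\gamma_r)\qquad
\widehat P=(N\Theta_{k,d})\big(\widehat c(\gamma_d),\widehat s(\gamma_r)\big)\in\hH^{2k}(G)\]
One has $R(\widehat P)=N\beta_{[2k]}$. Let $\nu=\gamma_d^\perp$, and let $\Th=\nu\cup\{\infty\}$ be its Thom
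space, which is a finite complex with even cells. We omit from the notation the pull-back from $G$ to $\nu$.
Choose a compactly supported Thom form $\Phi$ on $\nu$.

A map $g\colon M\to\Th$ is called tame if it is continuous, and smooth on $g^{-1}(\nu)$. Maps and homotopies
can be deformed to tame ones. Compactly supported objects on $\nu$ can be pulled back by tame maps and
extended by zero. We need two such objects.

First, choose a hermitian bundle with connection $(F,\nabla^F)$ on $\nu$, trivial with trivial connection
outside a compact set, such that $F-\rk F$ represents the product of $[\gamma_r]$ with the $K$-theory Thom
class. As $\Td(\nu)^{-1}=\Td(\gamma_d)$ in cohomology, there is a compactly supported form $\alpha$ whose
differential is $\Phi\wedge\beta-\ch(\nabla^F)+\rk F$. Put
\[\widehat U(g)=[g^*F,g^*\nabla^F]-\rk F+a(g^*\alpha)\in\hK(M)\]
Its curvature is $g^*(\Phi\wedge\beta)$. Secondly, choose a compactly supported differential Thom class
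$\widehat\Phi$ with curvature $\Phi$ (\cite{HS} \S2.4), and put
\[\widehat z(g)=g^*(\widehat\Phi*\widehat P)\in\hH^{2n+2\ell}(M)\]

Let $\T$ be the quotient of $\C^\ell$ by a lattice. With the trivial connection,
$\mathrm{pr}\colon B\times\T\to B$ is a family. For a tame map $g\colon B\times\T\to\Th$, define
\[y(g)=\mathrm{pr}_!\,\widehat U(g)\in\hK(B)\qquad h(g)=\int_\T\widehat z(g)\in\hH^{2n}(B)\]
Both are natural in $B$, and
\begin{equation}\label{curvature}
R(h(g))=N\,R(y(g))_{[2n]}
\end{equation}
The framing of $\T$ gives a stable map $S^{2\ell}\to\T_+$. Composing it with $g$, and with
$\Sigma^{-2\ell}\Sigma^\infty\Th\to Y_{d,r}$, gives a map $\overline g\colon\Sigma^\infty B_+\to Y_{d,r}$.
By \eqref{chu},
\begin{equation}\label{classes}
I(y(g))=\overline g^*u\qquad I(h(g))=\overline g^*z
\end{equation}
where $z\in H^{2n}(Y_{d,r},\Z)$ has rational image $N\ch_n(u)$.

Consider now a family $\pi\colon X\to B$ of dimension $d$, and a hermitian bundle $E$ of rank $r$ on $X$ with
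a unitary connection $\nabla^E$. For large $\ell$, the theorem of Narasimhan and Ramanan \cite{NR} provides
$f\colon X\to G$ with $f^*\gamma_d\cong T$ and $f^*\gamma_r\cong E$, connections included. Embed $X$ in
$B\times\C^\ell$ over $B$, inside a fundamental domain of $\T$. The differential of the embedding and the map
$f$ give two real monomorphisms $T\to X\times\C^\ell$, which are homotopic for large $\ell$. Such a homotopy
identifies the normal bundle with $f^*\nu$. A fibrewise tubular neighbourhood then gives an open embedding
$f^*\nu\subset B\times\T$ over $B$. Let $g\colon B\times\T\to\Th$ be the resulting tame collapse map.

\begin{proposition}\label{comparison}
For this map, $\ y(g)=\pi_![E,\nabla^E]\ $ and $\ h(g)=\int_{X/B}f^*\widehat P$.
\end{proposition}
\begin{proof}
The second formula is the construction of fibre integration given by Hopkins and Singer (\cite{HS} \S3.4),
applied to the differential Thom class $f^*\widehat\Phi$. It agrees with the other constructions by the
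uniqueness theorem of B\"ar and Becker \cite{BB}.

The two sides of the first formula have the same topological class, by the definition of the topological
direct image. They have the same curvature $\int_{X/B}f^*\beta$, because the tubular neighbourhood lies over
$B$ and $\Phi$ has fibre integral $1$. By lemma \ref{separate}, base change and (P3), it suffices to prove,
when $B$ is a cycle, that
\[\langle B\times\T,\widehat U(g)\rangle=\langle X,[E,\nabla^E]\rangle\]

The odd complex bordism groups of $\Th$ vanish. So $B\times\T$ bounds a stably complex manifold $W$ to which
$g$ extends. By transversality, we may take the extension to be the collapse map of a tubular neighbourhood
$f^*\nu$ of a submanifold $V\subset W$. Here $\partial V=X$, and $f\colon V\to G$ extends the given map.

Let $\xi$ be the complex stable tangent bundle of $W$. On $\partial W$, this bundle and its connection are
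pulled back from $B$. On the tubular neighbourhood of $X$ they are therefore pulled back from $X$. Hence the
connection extends to $W$ in such a way that, near the support of $g^*\Phi$, it is pulled back from $\xi|_V$.
By (P2), modulo $\Z$,
\begin{align*}
\langle B\times\T,\widehat U(g)\rangle&=\int_W\Td(\xi)\wedge g^*(\Phi\wedge\beta)
=\int_V\Td(\xi)\wedge f^*\beta\\
&=\int_V\Td(\xi\oplus f^*\gamma_d)\wedge\ch(f^*\gamma_r)
\end{align*}
The bundle $\xi|_V\oplus f^*\gamma_d$ is stably $TV\oplus f^*\nu\oplus f^*\gamma_d=TV\oplus\C^\ell$, so it gives
$V$ a stable complex structure with connection. On $X$ it restricts to $\pi^*TB\oplus T$, plus a trivial
summand, with the direct sum connection. (The two resulting identifications with the stable tangent bundle of
$X$ differ by an exchange of two copies of $T$, which is homotopic to the identity through complex
automorphisms.) By (P2) again, the last integral is $\langle X,[E,\nabla^E]\rangle$.
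\end{proof}

\section{The Riemann-Roch formula:}
\subsection{Statement and proof of the formula:}
\begin{theorem}\label{main}
Let $d\geq0$, $n\geq1$ and $k=n+d$. The total Chern class morphism has the following compatibility with direct
images.

{\rm(i)} Let $N$ be a positive multiple of $D(k,d+1)$. For every family $\pi\colon X\to B$ of dimension $d$ and
every $x\in\hK(X)$, one has in $\hH^{2n}(B)$
\begin{equation}\label{RR}
\frac N{n!}\,\widehat s_n(\pi_!x)=\int_{X/B}(N\Theta_{k,d})
\big(\widehat c(T,\nabla^T),\widehat s(x)\big)
\end{equation}

{\rm(ii)} The integer $D(k,d+1)$ is optimal, even in singular cohomology. More precisely, let $m\geq1$, and let
$P\in\Z[c_1,\ldots,c_d,y]$ be homogeneous of weight $k$. Suppose that
\[m\,s_n(\pi_!L)=\int_{X/B}P\big(c(T),c_1(L)\big)\qquad\text{in }H^{2n}(B,\Z)\]
for every family of dimension $d$ and every complex line bundle $L$ on $X$. Then $D(k,d+1)$ divides $m\,n!$.
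\end{theorem}
The polynomial $N\Theta_{k,d}$ in \eqref{RR} has integer coefficients by lemma \ref{denominator}. Part (ii) is
proved in \S\ref{optimal}.
\begin{proof}[Proof of {\rm(i)}]
Both sides of \eqref{RR} are additive in $x$, because $\Theta_{k,d}$ is linear in the $s_j$. For $x=a(\alpha)$,
by \eqref{newton} and (P1), both equal
\[N\,a\Big(\int_{X/B}\big(\Td(\nabla^T)\wedge\alpha\big)_{[2k-1]}\Big)\]
We may therefore suppose that $B$ and $X$ are connected, and that $x=[E,\nabla^E]$ with $\nabla^E$ unitary.

Use the notation of \S\ref{PT}, with $\ell\geq n+2d+1$. For any manifold $B'$ and any tame map
$g'\colon B'\times\T\to\Th$, put
\[\epsilon(g')=\frac N{n!}\,\widehat s_n\big(y(g')\big)-h(g')\in\hH^{2n}(B')\]
By proposition \ref{comparison}, we must show that $\epsilon(g)=0$ for the collapse map $g$ of our family.

By \eqref{newton} and \eqref{curvature}, $R(\epsilon(g'))=0$. By \eqref{classes} and theorem \ref{universal} (i),
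$I(\epsilon(g'))=0$. Thus $\epsilon(g')$ lies in $a\big(H^{2n-1}(B',\C)\big)$. Since $\epsilon$ is natural in $B'$
and has zero curvature, the homotopy formula shows that it is invariant under tame homotopies.

The map $g$ factors through $B_+\wedge S^{2\ell}$, so it has an adjoint map from $B$ to a component $S$ of
$\Omega^{2\ell}\Th$. The space $\Th$ is $(2\ell-2d-1)$-connected. Its rational homotopy and reduced homology groups
therefore agree up to degree $4\ell-4d-2$, which is at least $2\ell+2n$. So $S$ has no odd rational homotopy in
degrees at most $2n$. As it is a component of a loop space, $H^{2n-1}(S,\C)=0$.

The space $S$ has finite type. Thickening one of its skeleta gives a compact manifold $B'$ with a
$(\dim B+2n)$-connected map $B'\to S$. Then $H^{2n-1}(B',\C)=0$, and $B\to S$ factors up to homotopy through a
smooth map $b\colon B\to B'$. Let $g'\colon B'\times\T\to\Th$ be a tame map in the homotopy class defined by
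$B'\to S$. Then $\epsilon(g')=0$, and $g$ is tamely homotopic to $g'\circ(b\times\mathrm{Id})$. Hence
$\epsilon(g)=b^*\epsilon(g')=0$.
\end{proof}

\subsection{Optimality:}\label{optimal}
Let $d\geq1$, and let $\theta\colon BU(d)\times BU(1)\to BO(2d)$ classify $\gamma_d$. A $\theta$-structure on a
$2d$-manifold amounts to an almost complex structure and a complex line bundle. The Madsen-Tillmann spectrum of
$\theta$ is $Y_{d,1}$.

We use \cite{GRW} theorem 1.5, which holds in every even dimension $2d\geq2$, in the following form. Suppose that
there is a compact $\theta$-manifold with nonempty boundary whose structure map to $BU(d)\times BU(1)$ is
$d$-connected. Let $\mathcal N_0$ be the classifying space for bundles of such $\theta$-manifolds with this fixed
boundary. Let $\mathcal N_0\to\mathcal N_1\to\cdots$ be the maps which glue on a collar connected-summed with
$S^d\times S^d$, endowed with an admissible $\theta$-structure in the sense of \cite{GRW}. Then the map
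\begin{equation}\label{GRWmap}
\mathrm{hocolim}_i\,\mathcal N_i\longrightarrow\Omega^\infty Y_{d,1}
\end{equation}
given by the cobordism category and the Pontryagin-Thom equivalence of \cite{GMTW} is a homology isomorphism.

The hypothesis holds here. Indeed $BU(d)\times BU(1)$ is simply connected and of finite type, so the usual surgery
argument gives such a manifold by attaching finitely many handles of index at most $d$ to a disc. To obtain closed
fibres we need one more fact.
\begin{lemma}\label{cap}
Every compact connected $\theta$-manifold $W$ is a codimension zero $\theta$-submanifold of a closed
$\theta$-manifold.
\end{lemma}
\begin{proof}
Suppose that $\partial W\neq\emptyset$. Let $M=\partial(W\times[0,1])$ be the double of $W$, and let
$\varphi\colon M\to W$ be the projection. The line bundle extends to $M$ by pull-back. If $d=1$, the orientation of
$M$ provides the almost complex structure.

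In general, there is an isomorphism $TM\oplus\R\cong\varphi^*TW\oplus\R$ which is the identity on the first copy of
$W$. The only obstruction to cancelling the summands $\R$, relative to that copy, lies in
$H^{2d}(M,W;\pi_{2d}(S^{2d}))=\Z$. Up to sign, it is half the difference between $\chi(M)$ and the Euler number of
$\varphi^*TW$. For $d\geq2$, the manifolds $S^1\times S^{2d-1}$ and $S^2\times S^{2d-2}$ are hypersurfaces of
$\R^{2d+1}$, with Euler characteristics $0$ and $4$. Taking a connected sum with one of them in the second copy of
$W$, and pulling back the bundles by the collapse map, changes the obstruction by $-1$ or $+1$ respectively. So the
obstruction can be made to vanish.
\end{proof}

\begin{proof}[Proof of theorem \ref{main} {\rm(ii)}]
Let $z\in H^{2n}(Y_{d,1},\Z)$ correspond to $P$ under the Thom isomorphism, and consider the additive class
\[e=m\,s_n(u)-\Omega^\infty z\]
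A family with a line bundle has a Pontryagin-Thom map $B\to\Omega^\infty Y_{d,1}$. The hypothesis says that $e$ pulls
back to zero under all these maps. We claim that $e=0$.

Suppose not, and let $d\geq1$. Apply lemma \ref{detect} to the part of \eqref{GRWmap} lying over the base point
component. Then $e$ is nonzero on a connected finite complex mapping to some $\mathcal N_i$. Thicken this complex to a
compact manifold $B$. We obtain a smooth bundle of $\theta$-manifolds over $B$, trivialised along the boundary of the
fibres. By lemma \ref{cap}, all the fibres can be closed up by gluing one fixed $\theta$-manifold. After a choice of
metric and connection, the result is a family of dimension $d$ with a line bundle. Its Pontryagin-Thom map is a
translate of the previous map $B\to\Omega^\infty Y_{d,1}$. Since $e$ is invariant under translations, it is nonzero
on $B$, which is a contradiction.

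For $d=0$ the same argument applies to $\Omega^\infty Y_{0,1}=Q(BU(1)_+)$, with the spaces $C_r$ from the proof of
lemma \ref{onelayer}. These classify finite coverings with a line bundle.

Thus $m\,s_n(u)$ is stable, and theorem \ref{universal} (ii) shows that $D(k,d+1)$ divides $m\,n!$.
\end{proof}

\subsection{Some consequences:}
Fix $d$, and let $m_n=D(n+d,d+1)/n!$ be the optimal coefficient of $\widehat s_n(\pi_!x)$. Denote by $\kappa_n(x)$ the
right hand side of \eqref{RR} for $N=m_n\,n!$. The formulae for the various $n$ combine into one for the total Chern
class. No optimality is claimed for the exponent $\mu$ below.
\begin{corollary}\label{total}
Let $q\geq1$ satisfy $\dim B\leq2q$, and put $\mu=q!\,\mathrm{lcm}(m_1,\ldots,m_q)$. For every $x\in\hK(X)$,
\[\widehat c(\pi_!x)^\mu=\exp\Big(\sum_{n=1}^q(-1)^{n-1}\frac\mu{n\,m_n}\,\kappa_n(x)\Big)\]
The right hand side is to be expanded up to weight $q$ as a polynomial in the $\kappa_n$, and this polynomial has
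integer coefficients.
\end{corollary}
\begin{proof}
The groups $\hH^{2n}(B)$ vanish for $n>q$. The coefficient of $\prod\kappa_n^{i_n}$ is
$\pm\prod(\mu/m_n)^{i_n}\big/\prod n^{i_n}i_n!$. The denominator is the order of a centraliser in a symmetric group on
at most $q$ letters. So it divides $q!$, which divides each $\mu/m_n$. After the substitution $\kappa_n=m_ns_n$, the
formula holds up to weight $q$ in $\Q[c_1,\ldots,c_q]$, hence in $\Z[c_1,\ldots,c_q]$. Substitute
$c_i=\widehat c_i(\pi_!x)$ and apply \eqref{RR}.
\end{proof}

Reducing \eqref{RR} modulo $\Q$ and dividing by $N$ gives back, for our families, the Riemann-Roch theorem of
\cite{BS} \S6. Applying $I$ gives an identity in integral cohomology, which compares as follows with the earlier ones.

For $d=0$, the integer $m_n$ is the product of the primes $p$ with $\sigma_p(n)\geq p-1$. These are the primes dividing
$\tau_n/n!$, so $m_n$ is the constant of \cite{FM} and \cite{EK}. Theorem \ref{main} lifts their formula to
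differential characters.

For $d=1$, the first values of $m_n$ are $12$, $12$, $120$, $60$, $504$ and $84$. The first is the constant in
Mumford's relation $\kappa_1=12\lambda_1$. The sixth is half of the constant $\tau_7/6!=168$ of \cite{Pappas}.

For any $d$, one has $D(k,d+1)=\tau_k$ when $k<2^{d+2}-1$, so the Todd denominator is optimal in this range. On the other
hand, if $k=p^t-1$ with $t>d+1$, then $\tau_k/D(k,d+1)$ is divisible by $p^{t-d-1}$. For smooth projective morphisms of
complex varieties, the image in singular cohomology of the identity of \cite{Pappas} thus remains true with a multiplier
smaller by an unbounded factor. Our method does not show whether the same improvement holds in Chow groups.

\begin{thebibliography}{99}
\bibitem{Adams} J. F. Adams: \emph{On Chern characters and the structure of the unitary group}, Proc. Cambridge
Philos. Soc. \textbf{57} (1961) 189-199.
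\bibitem{BB} C. B\"ar, C. Becker: \emph{Differential characters}, Lecture Notes in Math. 2112, Springer, 2014.
\bibitem{Berthomieu} A. Berthomieu: \emph{A version of smooth $K$-theory adapted to the total Chern class}, arXiv
preprint, June 2008 (section numbers refer to this version).
\bibitem{Bismut} J.-M. Bismut: \emph{Eta invariants, differential characters and flat vector bundles}, Chinese Ann.
Math. Ser. B \textbf{26} (2005) 15-44.
\bibitem{Bunke} U. Bunke: \emph{Chern classes on differential $K$-theory}, Pacific J. Math. \textbf{247} (2010)
313-322, \texttt{arXiv:0907.2504}.
\bibitem{BS} U. Bunke, Th. Schick: \emph{Smooth $K$-theory}, Ast\'erisque \textbf{328} (2009) 45-135.
\bibitem{CS} J. Cheeger, J. Simons: \emph{Differential characters and geometric invariants}, Lecture Notes in Math.
1167, Springer, 1985, 50-80.
\bibitem{CF} P. E. Conner, E. E. Floyd: \emph{The relation of cobordism to $K$-theories}, Lecture Notes in Math. 28,
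Springer, 1966.
\bibitem{EK} L. Evens, D. S. Kahn: \emph{An integral Riemann-Roch formula for induced representations of finite
groups}, Trans. Amer. Math. Soc. \textbf{245} (1978) 331-347.
\bibitem{FL} D. S. Freed, J. Lott: \emph{An index theorem in differential $K$-theory}, Geom. Topol. \textbf{14} (2010)
903-966.
\bibitem{FM} W. Fulton, R. MacPherson: \emph{Characteristic classes of direct image bundles for covering maps}, Ann. of
Math. \textbf{125} (1987) 1-92.
\bibitem{GMTW} S. Galatius, I. Madsen, U. Tillmann, M. Weiss: \emph{The homotopy type of the cobordism category}, Acta
Math. \textbf{202} (2009) 195-239.
\bibitem{GRW} S. Galatius, O. Randal-Williams: \emph{Homological stability for moduli spaces of high dimensional
manifolds. II}, Ann. of Math. \textbf{186} (2017) 127-204, \texttt{arXiv:1601.00232}.
\bibitem{Ho} M.-H. Ho: \emph{A condensed proof of the differential Grothendieck-Riemann-Roch theorem},
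\texttt{arXiv:1111.5546}.
\bibitem{HS} M. J. Hopkins, I. M. Singer: \emph{Quadratic functions in geometry, topology, and $M$-theory}, J.
Differential Geom. \textbf{70} (2005) 329-452.
\bibitem{KP} D. S. Kahn, S. B. Priddy: \emph{Applications of the transfer to stable homotopy theory}, Bull. Amer. Math.
Soc. \textbf{78} (1972) 981-987.
\bibitem{LiuMa} B. Liu, X. Ma: \emph{$\lambda$-ring structure in differential $K$-theory}, \texttt{arXiv:2602.03450}.
\bibitem{Madsen} I. Madsen: \emph{An integral Riemann-Roch theorem for surface bundles}, Adv. Math. \textbf{225} (2010),
\texttt{arXiv:0901.4240}.
\bibitem{NR} M. S. Narasimhan, S. Ramanan: \emph{Existence of universal connections}, Amer. J. Math. \textbf{83} (1961)
563-572.
\bibitem{Pappas} G. Pappas: \emph{Integral Grothendieck-Riemann-Roch theorem}, Invent. Math. \textbf{170} (2007) 455-481,
\texttt{arXiv:math/0703305}.
\bibitem{Segal} G. Segal: \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. \textbf{21} (1973) 213-221.
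\bibitem{SS} J. Simons, D. Sullivan: \emph{Characters for complex bundles and their connections},
\texttt{arXiv:1803.07129}.
\end{thebibliography}
\end{document}
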